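\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheoremstyle{dash}{\bigskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.---}{.5em}{}
\newtheoremstyle{dashrem}{\bigskipamount}{\medskipamount}{}{}{\bfseries}{.---}{.5em}{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{dashrem}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Zeros of the higher derivatives of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
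Let $\E_k$ be the Eisenstein series of even weight $k\ge4$ for $\SL_2(\Z)$, and $\D$ the closed standard fundamental domain. S.~Gun and J.~Oesterl\'e proved that the zeros of $\E_k'$ in $\D$ lie on its vertical edges. We treat the derivatives $\E_k^{(r)}$ of all orders. For every pair $(k,r)$ we give an explicit height above which all zeros have real part $\frac12$ modulo $1$, and we separate these zeros. For large $k$, uniformly in $r$, we show that this height is optimal up to a factor $1+O(1/k)$, and we count the zeros of real part $\frac12$ with an exponentially small relative error. We then determine, for almost every $k$, the exact set of orders $r$ for which the theorem of Gun and Oesterl\'e remains true. This set is finite and need not be an interval. Finally, for bounded $r/k$, we locate the remaining zeros along trees dual to the Farey tessellation, and count those in any given translate of $\D$ up to a bounded error.
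\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{The Eisenstein series and their derivatives}

Throughout, $k\ge4$ is an even integer, $r\ge 1$ is an integer, and
\[ K:=k+r. \]
Write $c_x$ for the denominator of a rational number $x$. For $z$ in the upper half-plane $\gH$ and $q=e^{2\pi iz}$, the normalized Eisenstein series of weight $k$ is
\begin{equation}\label{Eis}
\E_k(z)=1+\sum_{x\in\Q}c_x^{-k}(z-x)^{-k}=1-\frac{2k}{\mathrm B_k}\sum_{n\ge1}\sigma_{k-1}(n)q^n .
\end{equation}
Its $r$-th derivative $\E_k^{(r)}$ is a constant multiple of
\[ h(q):=\sum_{n\ge1}n^r\sigma_{k-1}(n)q^n . \]
The set of its zeros is stable under $z\mapsto z+1$ and $z\mapsto-\bar z$. We call a zero \emph{real} if $q$ is real there. As $h$ has positive coefficients, this means that $\Re z\in\frac12+\Z$. We put $\D:=\{z\in\gH : |\Re z|\le\frac12,\ |z|\ge1\}$.

Earlier work is recalled in subsection 1.2. Our results are stated in subsections 1.3 to 1.5.

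\subsection{Results of S. Gun and J. Oesterl\'e, and related work}

Rankin and Swinnerton-Dyer \cite{RSD} placed the zeros of $\E_k$ in $\D$ on the unit circle. Gun and Oesterl\'e \cite{GO} proved that the zeros of $\E_k'$ in $\D$ are all real, and separated them by explicit points. They also counted the zeros of $\E_k'$ in each $\gamma\D$, $\gamma\in\SL_2(\Z)$, and found $1+2[\frac{k-2}6]$ of them on the line $\Re z=\frac12$. About higher derivatives they proved that all zeros of $\E_k^{(r)}$ in $\gH$ are simple \cite[Theorem 7]{GO}. We may therefore ignore multiplicities.

Van Ittersum and Ringeling \cite{IR} extended the count in $\gamma\D$ to quasi-modular forms of depth one with real coefficients. Im and Lee \cite{IL} showed that the zeros in $\D$ stay on the vertical edges under small real perturbations of $\E_k'$ of depth one. The critical points of $\E_2$, $\E_4$ and $\E_6$ are studied in \cite{CL,Bo}. Kina and Shin \cite{KS} counted the zeros of all derivatives of the cube of the Dedekind eta function on the lines $\Re z=0$ and $\Re z=\frac12$. These works do not locate the zeros of $\E_k^{(r)}$ for $r\ge2$.

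\subsection{Real zeros of $\E_k^{(r)}$}

Put $t_m:=\frac12\cot\frac{m\pi}K$, and let $M$ be the largest integer less than $K/2$ such that
\[ \cos^K\frac{M\pi}K\ge2^{1-k}. \]
We have $M\ge1$, since $\cos^K\frac\pi K\ge\cos^5\frac\pi5>\frac18$. Our first theorem holds for every pair $(k,r)$.

\begin{theorem}\label{T1}
All zeros of $\E_k^{(r)}$ with $\Im z\ge t_M$ are real. Exactly $M-1$ of them have real part $\frac12$, namely one in each segment $\frac12+i\,]t_{m+1},t_m[$, $1\le m\le M-1$.
\end{theorem}

The second theorem shows that this is nearly optimal. Let $\langle y\rangle$ denote the largest odd integer $\le y$, and put
\[ \nu:=\frac{K+1}\pi\arccos\bigl(2^{-\frac{k+1}{K+1}}\bigr),\qquad \eta:=2^{-k/3}. \]

\begin{theorem}\label{T2}
There are absolute constants $k_0$ and $C$ such that the following holds for all $k\ge k_0$ and all $r\ge1$.

a) The number $Z$ of zeros of $\E_k^{(r)}$ in $\gH$ with real part $\frac12$ satisfies
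\[ \langle(1-\eta)\nu\rangle\le Z\le\langle(1+\eta)\nu\rangle . \]

b) $\E_k^{(r)}$ has a non-real zero with $\Im z\ge(1-C/k)\,t_M$.
\end{theorem}

Thus $Z=\langle\nu\rangle$ unless $\nu$ is within $\eta\nu$ of an odd integer.

\subsection{Zeros of $\E_k^{(r)}$ in $\D$}

Consider the property
\begin{equation}\tag{V}
\text{all zeros of $\E_k^{(r)}$ in $\D$ lie on the vertical edges of $\D$,}
\end{equation}
proved in \cite{GO} for $r=1$. Put $\beta:=\log3/\log\frac43=3.8188\ldots$

\begin{theorem}\label{T3}
a) Suppose that $4^{r+1}\le3^{k+r}$, that is, $r+1\le\beta(k-1)$. Then \textup{(V)} holds. If moreover $r\ge2$, each vertical edge carries $[\frac{K-4}6]$ zeros when $K\not\equiv9\bmod12$, and one more when $K\equiv9\bmod12$.

b) There is an absolute constant $C$ such that \textup{(V)} fails for every pair $(k,r)$ with $r\ge\beta k+C$.
\end{theorem}

In particular (V) holds in every weight for $r\le10$. We now describe what happens between the two ranges. Let $m_0$ be the largest odd integer with $6m_0<K$, and put
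\[ j:=K+1-6m_0\in\{2,\dots,13\},\qquad s:=r-\beta k . \]
Note that $j=13$ means $K\equiv6\bmod12$. Define
\[ s_l:=\beta+\frac{l\pi}{3\sqrt3\,\log\frac43}\quad(l\in\Z),\qquad
s_*:=\frac{2\log\bigl(e^{2\pi/\sqrt3}-e^{-\pi/\sqrt3}\bigr)}{\log\frac43}. \]
Numerically $s_1\approx5.92$, $s_*\approx25.19$ and $s_{13}\approx31.14$.

\begin{theorem}\label{T4}
Let $\varepsilon>0$. For $k$ large enough in terms of $\varepsilon$, and all $r\ge1$:

a) If $m_0\ge(1+\eta)\nu$, then \textup{(V)} fails.

b) If $m_0\le(1-\eta)\nu$ and $j\ne13$, then \textup{(V)} holds.

c) If $m_0\le(1-\eta)\nu$ and $j=13$, then \textup{(V)} fails for $s\in[s_1+\varepsilon,s_*-\varepsilon]$ and holds for $s\notin[s_1-\varepsilon,s_*+\varepsilon]$.
\end{theorem}

Only $O(\log X)$ pairs $(k,r)$ with $k\le X$ satisfy $|m_0-\nu|<\eta\nu$ (Lemma \ref{sparse}).

\begin{corollary}
a) For all even $k$ outside a set of density zero, and all $r\ge1$, property \textup{(V)} is equivalent to
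\[ \begin{cases} s<s_j &\text{when } j\ne13,\\
s<s_1\ \text{ or }\ s_*<s<s_{13} &\text{when } j=13.\end{cases} \]

b) For all large $k$, \textup{(V)} holds for $r\le\beta k+5$ and fails for $r\ge\beta k+32$. One cannot replace $5$ by $6$, or $32$ by $31$.
\end{corollary}

\subsection{Zeros of $\E_k^{(r)}$ in $\gamma\D$, for $\gamma\in\SL_2(\Z)$}

Put $p:=2r/K$. Let $x=a/c$ and $x'=a'/c'$ be Farey neighbours, so that $c,c'\ge1$ and $|a'c-ac'|=1$. Let $\psi(z)\in\,]0,\pi[$ be the angle under which the segment between $x$ and $x'$ is seen from $z$. Denote by $\Gamma(x,x')$ the geodesic arc defined by $c^k|z-x|^K=c'^k|z-x'|^K$ and
\begin{equation}\label{edge}
(c+c')^p-c^p-c'^p\ \le\ 2(cc')^{p/2}\cos\psi(z)\ \le\ c^p+c'^p-|c-c'|^p .
\end{equation}
A point of this arc is \emph{marked} if $K\psi(z)/\pi$ is an odd integer. The union $\cT$ of all these arcs consists of one tree above each interval $[n,n+1]$. Its trunk $\Gamma(n,n+1)$ is a vertical half-line.

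\begin{theorem}\label{T5}
Let $\gamma\in\SL_2(\Z)$ and $\kappa>0$. There is a constant $C=C(\gamma,\kappa)$ such that, whenever $r\le\kappa k$, every zero of $\E_k^{(r)}$ in $\gamma\D$ is within distance $C/K$ of $\cT$, and the number of these zeros differs by at most $C$ from the number of marked points in $\gamma\D$.
\end{theorem}

For instance, let $(c,d)$ be the bottom row of $\gamma$, with $0<|d|<|c|$. By \cite[Theorem 5]{GO}, $\E_k'$ can vanish in $\gamma\D$ only at the corners. In contrast, the number of zeros of $\E_k^{(r)}$ in $\gamma\D$ is asymptotic to $\frac r{\pi\sqrt3}\log(1+|d/c|)$ when $r\to\infty$ and $r/k\to0$ (subsection 6.2).

Some questions remain open. We have not computed the constants $k_0$ and $C$. Theorem \ref{T4} leaves a thin set of pairs undecided, so we do not have a criterion for (V) valid without exception. We also do not prove that the error in Theorem \ref{T5} is uniform in $\gamma$.

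The proofs are organized as follows. The counting method of \cite{GO} rests on the fact that $\E_k'$ has depth one. We use instead the circular arcs joining $0$ to $1$ on which the terms $x=0$ and $x=1$ of the differentiated series \eqref{Eis} have the same argument. Along these arcs the other terms are controlled by convexity (section 2). This gives Theorems \ref{T1} and \ref{T3}~a) in section 3. Where the term $x=\frac12$ becomes comparable to these two, the function is close to a sum of three exponentials, and its zeros leave the line in pairs. This gives Theorems \ref{T2} and \ref{T3}~b) in section 4. In section 5 we decide which of these pairs lie in $\D$; one case needs a lower bound for $|3^n-2^r|$. Theorem \ref{T5} is proved in section 6.

The determination of signs from two main terms goes back to \cite{RSD}. Using the Fourier series high up and the lattice sum lower down is the method of \cite[section 3]{GO}; see also \cite{RVY}. Theorem \ref{T5} is in the spirit of P\'olya's theorem \cite{Po} on the zeros of successive derivatives, refined in \cite{BH}. To identify $\cT$ we adapt Conway's climbing lemma \cite{Co}.

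\section{Estimates along the circular arcs joining $0$ to $1$}

\subsection{A change of variable}

Put
\[ T_x(z):=c_x^{-k}\Bigl(\frac{z-x}i\Bigr)^{-K},\qquad H(z):=\sum_{x\in\Q}T_x(z). \]
The Lipschitz summation formula gives $\zeta(k)H(z)=\frac{(2\pi)^K}{(K-1)!}h(q)$. So $H$ has the same zeros as $\E_k^{(r)}$, and it is positive on the imaginary axis.

We parametrize $\gH$ by
\[ z=\tfrac12+\tfrac i2\cot\theta,\qquad \theta=u+iv,\quad 0<u<\tfrac\pi2 . \]
Then $z/(z-1)=e^{-2i\theta}$. Each level line of $u$ is an arc joining $0$ to $1$ on a circle of diameter $1/\sin2u$, and $[0,1]$ is seen from it under the angle $2u$. Its intersection with the strip $0\le\Re z\le1$ is connected. Real values of $\theta$ correspond to the line $\Re z=\frac12$. We have
\[ \frac{z-x}i=\frac{\ell_x}{2\sin\theta},\qquad \ell_x:=(1-x)e^{-i\theta}+xe^{i\theta}. \]
Hence
\begin{equation}\label{G}
G(\theta):=\frac{H(z)}{(2\sin\theta)^K}=2\cos K\theta+A(\theta)+R(\theta),
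\end{equation}
where
\[ A(\theta):=2^{-k}\cos^{-K}\theta,\qquad R(\theta):=\sum_{x\ne0,\frac12,1}c_x^{-k}\ell_x^{-K}. \]
Let $R^*(\theta)$ be the sum of the absolute values of the terms of $R(\theta)$. Note that $|A(\theta)|\le A(u)$, that $A(u)$ increases with $u$, and that
\begin{equation}\label{A6}
A(\pi/6)=2^r3^{-K/2}=(4/3)^{s/2}.
\end{equation}

\subsection{Bounds for the remainder}

Define $S$ and $\epsilon_k$ by
\[ S:=\sum_{0<x<1}c_x^{-k}=\frac{\zeta(k-1)}{\zeta(k)}-1=2^{-k}(1+\epsilon_k). \]
Both decrease with $k$, and $\epsilon_k=O((2/3)^k)$. We have $S<0.111$ and $\epsilon_k<0.771$ for $k\ge4$. We have $S<0.02$ and $\epsilon_k<0.233$ for $k\ge6$. For $e\in\{0,1\}$ put
\[ \omega_e(u):=\sum_{x>0}(1+2x)^e\,c_x^{-k}\,(1+x^2\sin^22u)^{-K/2}. \]

\begin{lemma}\label{rem}
Suppose that $0\le\Re z\le1$. Then
\[ R^*(\theta)\le\bigl(\epsilon_kA(u)+2\omega_0(u)\bigr)\cosh Kv . \]
If moreover $u\le\pi/4$, then
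\[ |(A+R)'(\theta)|\le K\bigl((1+\epsilon_k)A(u)+2\omega_1(u)\bigr)\cosh Kv . \]
\end{lemma}

Let $0<x<1$. We have $\Re\ell_x=((1-x)e^v+xe^{-v})\cos u$. By convexity of $y\mapsto y^{-K}$,
\[ |\ell_x|^{-K}\le\bigl((1-x)e^{-Kv}+xe^{Kv}\bigr)\cos^{-K}u . \]
The mean of the right-hand sides for $x$ and $1-x$ is $\cosh Kv\,\cos^{-K}u$.

Let $x>0$. Since $\Re z\ge0$ and $|z|\le1/\sin2u$, we have
\[ |\ell_{-x}/\ell_0|^2=|z+x|^2/|z|^2\ge1+x^2\sin^22u . \]
By the symmetry $z\mapsto1-\bar z$, the same bound holds for $|\ell_{1+x}/\ell_1|^2$. As $|\ell_0|^{-K}+|\ell_1|^{-K}=2\cosh Kv$, the first inequality follows by summation.

Differentiation multiplies the term of index $x$ by $-K\ell_x'/\ell_x$. For $0<x<1$ and $u\le\pi/4$ we have $|\ell_x|^2-|\ell_x'|^2=4x(1-x)\cos2u\ge0$. For $x>0$ we have
\[ |\ell'_{-x}/\ell_{-x}|=|(1+2x)z-x|/|z+x|\le1+2x, \]
and likewise for $\ell_{1+x}$. This gives the second inequality. \qed

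\medskip
Put $B(u):=(1+\sin^22u)^{K/4}$.

\begin{lemma}\label{om}
a) If $B(u)\ge2$, then $\omega_0(u)<0.46$ and $\omega_0(u)=O(2^{-k}+B(u)^{-2})$.

b) If $B(u)\ge3$ and $k\ge6$, then $\omega_0(u)<0.16$ and $\omega_1(u)<0.5$.
\end{lemma}

Since $K\ge4$, convexity gives $(1+n^2\sin^22u)^{K/4}\ge1+n^2(B-1)$ for $n\ge1$. Grouping the $x$ by their integer part, we obtain
\begin{align*}
\omega_0&\le S+(1+S)\sum_{n\ge1}\frac1{(1+n^2(B-1))^2},\\
\omega_1&\le2S+(1+2S)\sum_{n\ge1}\frac{2n+1}{(1+n^2(B-1))^2}.
\end{align*}
The first sum is less than $0.307$ for $B=2$ and less than $0.13$ for $B=3$. The second is less than $0.44$ for $B=3$. \qed

\begin{lemma}\label{B}
a) We have $B(u)\ge(7/4)^{9Ku^2/\pi^2}$ for $u\le\frac\pi6$, and $B(u)\ge(7/4)^{K/4}>2$ for $\frac\pi6\le u\le\frac\pi3$.

b) There is an absolute constant $u_0>\frac\pi3$ such that $B(u)^2\ge(2^kA(u))^{2/5}$ for $u\le u_0$.
\end{lemma}

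For $u\le\frac\pi6$ put $y=(6u/\pi)^2\le1$. Then $1+\sin^22u\ge1+\frac34y\ge(7/4)^y$. For $\frac\pi6\le u\le\frac\pi3$ we have $\sin^22u\ge\frac34$, and $K\ge5$. This proves a).

With $y=\sin^2u$, assertion b) says that $\log(1+4y(1-y))+\frac25\log(1-y)\ge0$. This function of $y$ is concave, vanishes at $0$ and is positive at $\frac34$. \qed

\section{Regions in which all zeros are real}

\subsection{Counting the zeros above an arc}

Put $\theta_m:=m\pi/K$ and $z_m:=\frac12+it_m$. For $1\le m\le M$ we have $A(\theta_m)\le\frac12$ and $\theta_m<\frac\pi3$. Let $\Omega_m$ be the set of $z\in\gH$ with $0\le\Re z\le1$ and $u\le\theta_m$. It contains all points of this strip with $\Im z\ge t_m$.

\begin{proposition}\label{count}
Let $1\le m\le M$. Then $(-1)^mH(z_m)>0$. Moreover:

a) if $K\ge5m^2$, then $H$ has exactly $m-1$ zeros modulo $\Z$ with $\Im z\ge t_m$;

b) if $K\le5m^2$, then $H$ has exactly $m-1$ zeros in $\Omega_m$.
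\end{proposition}

Suppose that $K\ge5m^2$. On the circle $|q|=e^{-2\pi t_m}$, the $n$-th term of $h$ has modulus between $b_n$ and $\zeta(3)b_n$, where $b_n=n^{K-1}e^{-2\pi nt_m}$. We use the elementary inequalities
\[ \frac Km-\frac{4m}K\le2\pi t_m\le\frac Km,\qquad \log\frac{m+1}m\le\frac1m-\frac1{2m(m+1)} \]
(see the proofs of \cite[Lemmas 6 and 7]{GO}). They give
\[ \log\frac{b_{m+1}}{b_m}\le\frac{4m}K-\frac1m-\frac{K-1}{2m(m+1)}\le-\frac{5m^2-1}{2m(m+1)} . \]
The last expression is $-1$ for $m=1$ and less than $-\frac32$ for $m\ge2$. For $m\ge2$ we also have
\[ \log\frac{b_{m-1}}{b_m}\le\frac1m-\frac{K-1}{2m^2}<-\frac32 . \]
The sequence $(b_n)$ is log-concave. So $\zeta(3)\sum_{n\ne m}b_n/b_m$ is at most $\zeta(3)/(e-1)<1$ for $m=1$, and at most $2\zeta(3)/(e^{3/2}-1)<1$ for $m\ge2$. Thus the $m$-th term of $h$ dominates the sum of the others. This gives the sign of $H(z_m)$. By Rouch\'e's theorem $h$ has $m$ zeros in the disc, one of which is $q=0$.

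Suppose that $K\le5m^2$. Then $B(\theta_m)>2$ by Lemma \ref{B}. On the part of the arc $u=\theta_m$ lying in the strip, we have $2\cos K\theta=2(-1)^m\cosh Kv$. By Lemmas \ref{rem} and \ref{om},
\[ |A+R|\le(0.886+0.92)\cosh Kv<2\cosh Kv \]
there. Hence $H/T_0=(-1)^me^{Kv}G$ has positive real part on this arc. In particular $(-1)^mH(z_m)>0$.

Follow the arc from $z_m$ to the left until it meets the imaginary axis. If it does so only at $0$, replace its end by an arc of a small circle centred at $0$. This omits no zero and keeps $\Re(H/T_0)$ positive, because $H/T_0\to1$ as $z\to0$ non-tangentially, by dominated convergence.

We obtain a path from the imaginary axis to $z_m$ on which $\Re(H/T_0)>0$, and $H/T_0$ is real at both ends. Along it, the argument of $H$ therefore varies as that of $T_0$, that is, by $K\theta_m=m\pi$. This path and its mirror image in the line $\Re z=\frac12$ form a Jordan curve in the $q$-plane, along which $h$ has winding number $m$. Discarding $q=0$, we get b). \qed

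\medskip
\emph{Proof of Theorem \ref{T1}.} The signs of the $H(z_m)$ give a zero in each of the $M-1$ segments. Proposition \ref{count} with $m=M$ shows that there is no other. \qed

\medskip
For the same reason,
\begin{equation}\label{Om}
\text{all zeros of $H$ in $\Omega_m$ are real if $m\le M$ and $K\le5m^2$.}
\end{equation}

\subsection{Proof of Theorem \ref{T3} a) when $k=4$}

Here $r\le10$. Put $b_n=n^r\sigma_3(n)e^{-\pi\sqrt3\,n}$, and note that $230<e^{\pi\sqrt3}<231$. For $r=4$, hence for $r\le4$, one finds $\sum_{n\ge2}b_n/b_1<0.68$. There is then no zero with $\Im z\ge\frac{\sqrt3}2$.

The sum $\sum_{n\ne2}b_n/b_2$ is less than $0.803+0.103+0.006$ for $r=5$. It is less than $0.025+0.781+0.158+0.012$ for $r=10$. Being convex in $r$, it is less than $1$ for $5\le r\le10$. In this range $h$ has exactly one zero with $0<|q|\le e^{-\pi\sqrt3}$, and this zero is real by symmetry. Both counts agree with the theorem. \qed

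\subsection{Proof of Theorem \ref{T3} a) when $k\ge6$}

By \eqref{A6} we have $A(\pi/6)\le\frac12$. So $m:=[K/6]$ satisfies $1\le m\le M$. Put $F:=A+R$. We first prove (V), and show that $G$ has at most one zero in the interval $]\theta_m,\frac\pi6]$.

If $K\le11$, then $M\ge2$, because $\cos^K\frac{2\pi}K\ge\cos^7\frac{2\pi}7>\frac1{32}$. As $t_2<\frac{\sqrt3}2$, both assertions follow from Theorem \ref{T1}.

Let $K\ge12$. Then $K\le6m+5<\frac92m^2$. At a point of $\D$ with $\Re z\ge0$ we have $u\le\frac\pi6$, since $[0,1]$ is a shortest side of the triangle with vertices $0,1,z$. By \eqref{Om} it remains to consider $\theta_m\le u\le\frac\pi6$. There $B(u)>(7/4)^2>3$, and Lemmas \ref{rem} and \ref{om} give
\[ |F(\theta)|\le0.94\cosh Kv,\qquad |F'(\theta)|\le1.62\,K\cosh Kv . \]
As $F(u)$ is real, integration from $u$ to $\theta$ gives $|\Im F(\theta)|\le1.62\,|\sinh Kv|$. Now
\[ 2\cos K\theta=2\cos Ku\cosh Kv-2i\sin Ku\sinh Kv . \]
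At a zero of $G$ with $v\ne0$ we would have $|2\cos Ku|\le0.94$ and $|2\sin Ku|\le1.62$. This is impossible, since $0.94^2+1.62^2<4$. So (V) holds. At a zero in $]\theta_m,\frac\pi6]$ we have $|2\sin K\theta|>1.62$, so $G'$ has the sign $(-1)^{m+1}$. Hence there is at most one such zero.

We now count the zeros when $r\ge2$. Then $K\ge8$, so $B(\frac\pi6)>3$ and $|F(\frac\pi6)|\le0.94$. Therefore $G(\frac\pi6)$ has the sign $(-1)^m$ if $K-6m\le2$, and the sign $(-1)^{m+1}$ if $K-6m\ge4$. Each edge carries $m-1$ zeros in the first case and $m$ in the second.

If $K=6m+3$, we claim that $G(\frac\pi6)>0$. This yields $m$ zeros for odd $m$ and $m-1$ for even $m$, as required. Here $r\ge3$, and $T_0+T_1$ vanishes at $z=e^{i\pi/3}$. For $x=a/c$ put $N=a^2-ac+c^2\ge\frac34c^2$. At this point
\[ |T_x/T_{1/2}|=\Bigl(\frac{3c^2}{4N}\Bigr)^{r/2}\Bigl(\frac3N\Bigr)^{k/2}. \]
The indices $x=-1$ and $x=2$ contribute at most $\frac18$ each. All other $x\ne0,\frac12,1$ have $N\ge7$. Their total contribution is at most
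\[ 27\sum_{x:\,N\ge7}N^{-3}=27\Bigl(\frac{3\zeta(3)L(3,\chi_{-3})}{\zeta(6)}-3-\frac19\Bigr)<0.61, \]
where $L(3,\chi_{-3})=4\pi^3/(81\sqrt3)$. As $\frac14+0.61<1$, the positive term $T_{1/2}$ dominates. \qed

\section{Zeros leaving the line $\Re z=\frac12$}

\subsection{A sum of three exponentials}

\begin{lemma}\label{loc}
Fix $L>1$. Let $k$ be large in terms of $L$, let $r$ be arbitrary, and let $\varphi\in\,]0,\frac\pi2[$ satisfy $1/L\le A(\varphi)\le L$. Then $\varphi\le\frac\pi3+O(1/K)$ and $K\sin^2\varphi\asymp k$. In the disc $|\theta-\varphi|\le L/K$ we have
\[ z(\theta)=z(\varphi)+O(1/k),\qquad R^*(\theta)=O(2^{-2k/5}). \]
The implied constants depend only on $L$.
\end{lemma}

The first two assertions follow from $\cos\varphi=2^{-(k+O(1))/K}$. In the disc we then have $|dz/d\theta|=\frac12|\sin\theta|^{-2}=O(K/k)$. This gives the estimate for $z(\theta)$, which therefore stays in the strip $0\le\Re z\le1$. Since $A(u)\asymp1$ in the disc, the last estimate follows from Lemmas \ref{rem}, \ref{om}~a) and \ref{B}~b). \qed

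\medskip
Consider a sequence of triples $(k,r,\varphi)$ with $k\to\infty$, $A(\varphi)\to a\in\,]0,\infty[$, $\tan\varphi\to\tau$, and $K\varphi\equiv\alpha\bmod2\pi$ for a fixed $\alpha$. By \eqref{G} and Lemma \ref{loc},
\begin{equation}\label{lim}
G(\varphi+w/K)\longrightarrow2\cos(\alpha+w)+ae^{\tau w},
\end{equation}
locally uniformly in $w\in\mathbf C$.

We describe the zeros of such a limit for $\tau>0$. For $Y>0$ put
\[ \delta(Y):=\arctan\frac{\sin2\tau Y}{e^{2Y}-\cos2\tau Y}. \]
Then $|\delta(Y)|<\arctan\tau$, and $\delta(Y)\to\arctan\tau$ as $Y\to0$. For odd $n\in\Z$, let $C_n$ be the curve $Y\mapsto n\pi-\tau Y-\delta(Y)+iY$. It starts from $\phi_n:=n\pi-\arctan\tau$. Put $\mu_n:=2(1+\tau^2)^{-1/2}e^{-\tau\phi_n}$.

\begin{lemma}\label{model}
Let $\tau>0$ and $\mu>0$. The zeros of $2\cos\phi+\mu e^{\tau\phi}$ with $\Im\phi>0$ consist of one point on each curve $C_n$ for which $\mu>\mu_n$. The ordinate of this point increases with $\mu$. The only multiple zeros are the double zeros $\phi_n$, which occur for $\mu=\mu_n$.
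\end{lemma}

We must solve $\Psi(\phi)=\mu$, where, for $\phi=X+iY$,
\[ \Psi(\phi):=-2e^{-\tau\phi}\cos\phi=-e^{Y-\tau X}e^{-i(X+\tau Y)}(1+e^{2i\phi}). \]
For $Y>0$ the last factor has positive real part. So $\Psi(\phi)>0$ if and only if $X+\tau Y=n\pi-\delta$ with $n$ odd, $|\delta|<\frac\pi2$ and $e^{i\delta}(1+e^{2i\phi})$ real. The last condition reads $\sin\delta=e^{-2Y}\sin(2\tau Y+\delta)$, that is, $\delta=\delta(Y)$.

The zeros of $\Psi'$ are the solutions of $\tan\phi=-\tau$. They are real and simple, and those at which $\Psi>0$ are the $\phi_n$. Hence $\Psi$ is monotonic along $C_n$, where it goes from $\Psi(\phi_n)=\mu_n$ to $+\infty$. \qed

\subsection{Proof of Theorem \ref{T2} a)}

Write
\begin{equation}\label{f}
f:=G/A=1+g+R/A,\qquad g(\theta):=2^{k+1}\cos^K\theta\cos K\theta .
\end{equation}
We have
\begin{equation}\label{gp}
\frac{g'(\theta)}K=-\frac{2\sin((K+1)\theta)}{A(\theta)\cos\theta}.
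\end{equation}
So the critical points of $g$ are the $\vartheta_m:=m\pi/(K+1)$, and
\[ g(\vartheta_m)=(-1)^m\Lambda(m),\qquad \Lambda(y):=2^{k+1}\cos^{K+1}\frac{y\pi}{K+1}. \]
The function $\log\Lambda$ is concave and decreasing, with $\Lambda(0)=2^{k+1}$ and $\Lambda(\nu)=1$. Hence $\Lambda(y)\ge1+\eta$ for $y\le(1-\eta)\nu$, and $\Lambda(y)\le1-\eta$ for $y\ge(1+\eta)\nu$.

\begin{lemma}\label{bump}
Fix $L>1$, let $k$ be large in terms of $L$, and let $m$ be odd with $1/L\le A(\vartheta_m)\le L$. Then $G$ is positive at $\vartheta_{m\pm1}$ and has at most two zeros between these points. It has two if $m\le(1-\eta)\nu$, and none if $m\ge(1+\eta)\nu$.
\end{lemma}

Take $K\theta$ as the variable. By Lemma \ref{loc} and Cauchy's inequalities, $R/A$ and its first two derivatives are $O(2^{-2k/5})=o(\eta)$ on the interval. By \eqref{gp}, $g$ decreases from a positive value to $-\Lambda(m)$, then increases to a positive value. Its first derivative is bounded away from $0$ outside fixed small neighbourhoods of the three critical points, and its second derivative is bounded below by a positive constant near $\vartheta_m$. So $f$ is positive near both ends, and between them it has a single critical point. Its value there is $1-\Lambda(m)+o(\eta)$. \qed

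\medskip
Let $n_0$ be the largest even integer $\le M$, and $n_1$ the smallest positive even integer with $A(\vartheta_{n_1})\ge3$. We have $(\log A)'=K\tan\theta$, and $A(\theta)\le3$ implies $\theta\le\frac\pi3+O(1/K)$. Therefore $A$ stays between two positive absolute constants on $[\vartheta_{n_0},\theta_{n_1}]$. From $\Lambda(n)=2\cos\vartheta_n/A(\vartheta_n)$ we get $\Lambda(n_0)>1>\Lambda(n_1)$, so $n_0<\nu<n_1$.

By Theorem \ref{T1}, $G$ has $n_0-1$ zeros in $]0,\theta_{n_0}]$. None lies in $[\vartheta_{n_0},\theta_{n_0}]$, where $g>0$. At $\theta=\vartheta_{n_1}$ we have
\[ \sum_{x\ne1/2}|T_x/T_{1/2}|=(2+R^*)/A<1 . \]
Each term of this sum decreases as $z$ moves down the line $\Re z=\frac12$. So $G$ has no zero in $[\vartheta_{n_1},\frac\pi2[$. It remains to apply Lemma \ref{bump} to the odd integers between $n_0$ and $n_1$. \qed

\subsection{Proof of Theorem \ref{T2} b)}

Take $\varphi=\theta_{n_1}$. Every sequence of pairs with $k\to\infty$ has a subsequence along which \eqref{lim} holds with $\alpha=0$, $a\ge3$ and $0\le\tau\le\sqrt3$. The limit has a zero off the real axis. This is clear for $\tau=0$, and follows from Lemma \ref{model} for $\tau>0$, since $\mu_1<2$. By Hurwitz's theorem we conclude that, for all large $k$ and all $r$,
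\begin{equation}\label{nonreal}
G\text{ has a zero }\theta=\theta_{n_1}+O(1/K)\text{ with }v\ne0 .
\end{equation}
By Lemma \ref{loc} it corresponds to a non-real zero $z=\frac12+it_{n_1}+O(1/k)$, and $t_{n_1}\gg1$. On $[\theta_M,\theta_{n_1}]$, the height $t=\frac12\cot\theta$ satisfies
\[ \frac{d\log t}{d\log A}=-\frac1{K\sin^2\theta}=O(1/k). \]
Hence $t_{n_1}=t_M(1+O(1/k))$. \qed

\subsection{Proof of Theorem \ref{T3} b)}

Suppose that (V) holds along a sequence of pairs with $s\to+\infty$. We may assume that $k\to\infty$ or that $k$ is constant.

\smallskip
\emph{First case: $k\to\infty$.} We have $A(\frac\pi6)\to\infty$ while $A(\theta_{n_1})$ is bounded. So $K(\frac\pi6-\theta_{n_1})\to+\infty$. In general,
\begin{equation}\label{mod}
\min(|z|,|z-1|)=\frac{e^{-|v|}}{2|\sin\theta|}.
\end{equation}
At the zero \eqref{nonreal} this quantity eventually exceeds $1$. Then $z$ or $z-1$ is a non-real zero in $\D$, a contradiction.

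\smallskip
\emph{Second case: $k$ is constant.} Then $K\to\infty$. Fix $\lambda>0$ so small that
\begin{equation}\label{small}
\sum_{x\ne1/2}c_x^{-k}\Bigl(1+\frac{(x-1/2)^2}{3\lambda^2}\Bigr)^{-1}<2^{-k}.
\end{equation}
Let $0\le y\le1$ and $t\sim\lambda\sqrt K$. For fixed $x$,
\[ t^KT_x(y+it)=c_x^{-k}\Bigl(1-i\frac{y-x}t\Bigr)^{-K}
=c_x^{-k}e^{iK(y-x)/t}\bigl(e^{-(y-x)^2/2\lambda^2}+o(1)\bigr). \]
For large $K$ and all $x$, the modulus of this term is at most $c_x^{-k}(1+(y-x)^2/3\lambda^2)^{-1}$. By \eqref{small}, there is no real zero at such a height $t$.

Choose $d=l!$ with $l\to\infty$ and $d=o(\sqrt K)$. Choose a multiple $n$ of $d$ such that $t:=K/(2\pi n)\sim\lambda\sqrt K$. For each $x$, the product $nx$ is eventually an integer. By dominated convergence,
\[ t^Ke^{-2\pi iny}H(y+it)\longrightarrow\sum_xc_x^{-k}e^{-(y-x)^2/2\lambda^2}>0, \]
uniformly in $y$. So $h$ has exactly $n$ zeros in the disc $|q|<e^{-K/n}$. The same holds with $n+d$ in place of $n$. Thus $H$ has zeros at a height asymptotic to $\lambda\sqrt K$. They are non-real and have translates in $\D$, a contradiction. \qed

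\section{Zeros near the corners of $\D$}

Put $a_l:=(4/3)^{s_l/2}=\sqrt3\,e^{l\pi/(6\sqrt3)}$ and $a_*:=(4/3)^{s_*/2}$. Since $\vartheta_{m_0}=\frac\pi6-\frac{j\pi}{6(K+1)}$, we have
\begin{equation}\label{Lam}
\Lambda(m_0)=\frac{a_j}{A(\pi/6)}\bigl(1+O(1/K)\bigr).
\end{equation}

To prove Theorem \ref{T4}, it suffices to verify its conclusions eventually along any sequence of pairs such that $k\to\infty$, $j$ is constant, the same hypothesis holds throughout, and $A(\pi/6)\to a\in[0,\infty]$. By \eqref{Lam}, we have $a\ge a_j$ in case a), and $a\le a_j$ in cases b) and c). If $a=0$ or $a=\infty$, Theorem \ref{T3} gives the conclusion. We assume from now on that $0<a<\infty$, so that $r\sim\beta k$.

\subsection{Passage to the limit}

Put $w=K(\theta-\frac\pi6)$ and $\alpha=(j+5)\pi/6$. By \eqref{lim}, $G$ tends to
\[ G_\infty(w):=2\cos(\alpha+w)+ae^{w/\sqrt3}. \]

The non-real zeros in $\D$ with $\Re z\ge0$ have bounded $w$. Indeed $\theta_M=\frac\pi6+O(1/K)$, and \eqref{Om} gives $\theta_M<u\le\frac\pi6$ at such a zero. The estimates of section 2 then give $2|\sinh Kv|\le A(u)+o(1)\cosh Kv$, so $Kv$ is bounded.

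By \eqref{mod}, for bounded $w$, the condition $\min(|z|,|z-1|)\ge1$ reads
\begin{equation}\label{sector}
\Re w+|\Im w|/\sqrt3+O(|w|^2/K)\le0 .
\end{equation}
Let $\Sigma$ be the closed sector $\Re w+|\Im w|/\sqrt3\le0$. The zeros of $G$ off the real axis come in conjugate pairs. Hurwitz's theorem therefore has two consequences. A zero of $G_\infty$ in the interior of $\Sigma$ and off the real axis makes (V) fail eventually. Conversely, non-real zeros in $\D$ can accumulate only at zeros of $G_\infty$ in $\Sigma$ which are multiple or off the real axis.

Apply Lemma \ref{model} with $\tau=1/\sqrt3$, $\phi=\alpha+w$ and $\mu=ae^{-\alpha/\sqrt3}$, and put $l=j+6-6n$. For each $l\equiv j\bmod12$, the function $G_\infty$ has a double zero at $-l\pi/6$ if $a=a_l$. If $a>a_l$, it has a pair of zeros $w_l,\bar w_l$ with $Y=\Im w_l>0$ and
\[ \Re w_l+\frac Y{\sqrt3}=\frac{(1-l)\pi}6-\delta(Y),\qquad |\delta(Y)|<\frac\pi6 . \]
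All its other zeros are real and simple. Hence $w_l$ is interior to $\Sigma$ for $l\ge2$, and outside $\Sigma$ for $l\le0$.

For $l=1$ the position depends on the sign of $\delta(Y)$, which is that of $\sin(2Y/\sqrt3)$. The values $Y=\sqrt3\pi/2$ and $Y=\sqrt3\pi$ are reached, respectively, for
\[ a=2\sinh\bigl(\tfrac{\sqrt3\pi}2\bigr)e^{\pi/(2\sqrt3)}=a_*
\quad\text{and}\quad a=2\cosh(\sqrt3\pi)e^{\pi/\sqrt3}>a_{13}. \]
So $w_1$ is interior to $\Sigma$ for $a_1<a<a_*$, and outside $\Sigma$ for $a_*<a\le a_{13}$.

\subsection{Proof of Theorem \ref{T4}}

If $a>a_j$, we are in case a), and $w_j$ shows that (V) fails. If $a=a_j$, two zeros of $G$ tend to $-j\pi/6$. This point is interior to $\Sigma$, it is the limit of $K(\vartheta_{m_0}-\frac\pi6)$, and $G_\infty$ has no other real zero within distance $\pi$ of it. By Lemma \ref{bump}, the two zeros are non-real in case a), and real in cases b) and c). This proves a).

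In cases b) and c) it remains to examine the indices $l\le j-12$. Those with $l<0$ give no zero in $\Sigma$. This settles $j\le11$. If $j=13$, the hypothesis on $s$ gives $a\ne a_1,a_*$, and c) follows from the position of $w_1$. If $j=12$, the only possible obstruction is the double zero at the vertex $w=0$, which occurs for $a=a_0=\sqrt3$.

To treat it we use the following consequence of the theory of linear forms in logarithms (see \cite{Ti}): there is an absolute constant $c$ such that
\begin{equation}\label{Baker}
|3^n2^{-r}-1|\ge r^{-c}\qquad\text{for all integers } n\ge1,\ r\ge2 .
\end{equation}
For $j=12$ we have $\frac\pi6=\vartheta_{m_0+2}$, and $K$ is odd. Regard $f$ in \eqref{f} as a function of $w$. Then
\[ f(0)=1-3^{(K+1)/2}2^{-r}+O(\eta),\qquad f'(0)=O(\eta). \]
Suppose that, infinitely often, the two zeros tending to $0$ form a conjugate pair $\xi,\bar\xi$ giving a non-real zero in $\D$. By \eqref{sector}, $|\xi|=O(|\Re\xi|)$. Write $f=(w-\xi)(w-\bar\xi)f_1$. Near $0$, the functions $f_1$ converge to a holomorphic function without zeros. From
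\[ f'(0)=-2f_1(0)\Re\xi+|\xi|^2f_1'(0) \]
we get $\xi=O(\eta)$, hence $f(0)=O(\eta^2)$. Thus $|3^{(K+1)/2}2^{-r}-1|=O(2^{-k/3})$. Since $r\sim\beta k$, this contradicts \eqref{Baker}. \qed

\subsection{The undecided pairs}

\begin{lemma}\label{sparse}
The pairs $(k,r)$ with $|m_0-\nu|<\eta\nu$ satisfy $s=s_j+O(1/k)$. The number of those with $k\le X$ is $O(\log X)$.
\end{lemma}

For such a pair we have $\nu\asymp K$, hence $K\asymp k$, and $\log\Lambda(m_0)=O(k\eta)$. The first assertion follows from \eqref{A6} and \eqref{Lam}. With $N=K+1$, we also get
\[ (k+1)\log2=P_j(N)+O(k\eta),\qquad P_j(N):=-N\log\cos\Bigl(\frac\pi6-\frac{j\pi}{6N}\Bigr). \]
In particular a large $N$ determines $k$. We have $P_j''>0$ and $P_j''(N)\asymp N^{-3}$. Take three such pairs with the same $j$ and $N_1<N_2<N_3\le(1+c)N_1$. The integer $(N_3-N_2)k_1-(N_3-N_1)k_2+(N_2-N_1)k_3$ equals
\[ \frac{P_j''(N)}{2\log2}(N_3-N_2)(N_3-N_1)(N_2-N_1) \]
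for some $N\in[N_1,N_3]$, up to an exponentially small error. If $c$ is a small absolute constant and $N_1$ is large, this integer lies strictly between $0$ and $1$, which is absurd. The second assertion follows. \qed

\medskip
\emph{Proof of the corollary.} Fix $\varepsilon>0$ and let $k$ be large. By Theorem \ref{T4}, Lemma \ref{sparse} and \eqref{Lam}, the criterion in a) is correct whenever $s$ is at distance more than $\varepsilon$ from $s_1,\dots,s_{13}$ and $s_*$. As $\beta$ is irrational, $\beta k$ is equidistributed modulo $1$. So the even $k$ for which some $r$ violates this condition have upper density $O(\varepsilon)$. This proves a) and the first sentence of b).

Finally $K=(\beta+1)k+s$, and $(\beta+1)k$ is dense modulo $12$. So there are infinitely many pairs with $j=13$ and $s$ in any prescribed open interval. Taking intervals around $5.96$ and around $31.07$ completes the proof. \qed

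\section{Zeros of $\E_k^{(r)}$ in $\gamma\D$, for $\gamma\in\SL_2(\Z)$}

\subsection{The largest terms of the series}

For $x=a/c$ in lowest terms put
\[ \Phi_x(z):=|T_x(z)|^{-2/K}=|cz-a|^2c^{-p}. \]

\begin{proposition}\label{tree}
Let $x\ne x'$. The terms $T_x(z)$ and $T_{x'}(z)$ both have maximal modulus if and only if $x$ and $x'$ are Farey neighbours and $z\in\Gamma(x,x')$. In that case $z$ is a marked point of $\Gamma(x,x')$ if and only if $T_x(z)+T_{x'}(z)=0$.
\end{proposition}

Let $\mu=\Phi_x(z)$. For $e=(c,a)\in\Z^2$ put $\Delta(e):=|cz-a|^2-\mu|c|^p$. The term $T_x$ has maximal modulus if and only if $\Delta\ge0$ on all primitive vectors. Since $0<p<2$,
\[ |c+c'|^p+|c-c'|^p\le2(c^2+c'^2)^{p/2}\le2|c|^p+2|c'|^p, \]
and the second inequality is strict if $cc'\ne0$. Hence every basis $(e,e')$ of $\Z^2$ satisfies
\begin{equation}\label{par}
\Delta(e+e')+\Delta(e-e')\ge2\Delta(e)+2\Delta(e'),
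\end{equation}
strictly if $cc'\ne0$.

Call the basis \emph{climbing} if $\Delta(e)\ge0$, $\Delta(e')\ge0$ and $\Delta(e+e')>\Delta(e)+\Delta(e')$. By \eqref{par}, the bases $(e,e+e')$ and $(e+e',e')$ are then climbing too. By induction, $\Delta(me+ne')>0$ for all coprime $m,n\ge1$. A basis with $\Delta(e)\ge0$, $\Delta(e')\ge0$ and $\Delta(e-e')=0$ is climbing. Indeed, either \eqref{par} is strict, or $cc'=0$ and then $\Delta(e)+\Delta(e')>0$.

Let $e_0$ and $e_1$ be the vectors of $x$ and $x'$, and suppose that both terms are maximal. If $x$ and $x'$ were not neighbours, we could write $\pm e_1=me+ne'$ with $m,n\ge1$ and a basis satisfying $e-e'=e_0$. This would give $\Delta(e_1)>0$. So they are neighbours. When $\Delta(e_0)=\Delta(e_1)=0$, the inequalities $\Delta(e_0\pm e_1)\ge0$ are exactly \eqref{edge}. Hence $z\in\Gamma(x,x')$.

Conversely, let $z\in\Gamma(x,x')$. Then the four bases $(e_0\pm e_1,e_0)$ and $(e_1\pm e_0,e_1)$ are climbing. Their cones and the opposite cones cover the plane, so $\Delta\ge0$ on all primitive vectors. The last assertion holds because $T_x/T_{x'}=e^{\pm iK\psi}$ on $\Gamma(x,x')$. \qed

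\subsection{Proof of Theorem \ref{T5}}

All constants below may depend on $\gamma$ and $\kappa$. Note that $p$ is bounded away from $2$.

\smallskip
\emph{a) The cusp.} Suppose first that $x_0=\gamma\infty$ is finite, and write $z=\gamma z'$ with $z'\in\D$. Put $\lambda=\gamma^{-1}\infty$. The rationals $x\ne x_0$ correspond to the coprime pairs $(m,n)$ with $m\ge1$, through $\gamma^{-1}x=-n/m$. We have
\begin{equation}\label{cusp}
|T_x/T_{x_0}|=\frac{|m\lambda+n|^r}{|mz'+n|^K}\le\Bigl(\frac{C_1^\kappa}{|mz'+n|}\Bigr)^k,
\end{equation}
where $C_1\ge1$ depends only on $\lambda$. The sum of these quantities is less than $1$ once $\Im z'$ exceeds a constant. In that region there are no zeros and no points of $\cT$.

If $\gamma\infty=\infty$, we may take $\gamma=1$. The height $t_M$ is bounded. For $\Im z=t\ge t_M$, every term with $c_x\ge2$ has modulus at most $2^{-k}t^{-K}$, while the term of a nearest integer has modulus at least $2^{1-k}t^{-K}$. So in this region the marked points of $\D$ are the points $\pm\frac12+\frac i2\cot\frac{(2m+1)\pi}{2K}$. By Theorem \ref{T1}, each segment between consecutive heights $t_m$ contains one marked point and one zero, and there are no other zeros.

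We may therefore replace $\gamma\D$ by a fixed compact part, cut off by a horocycle lying inside the region just treated. We may also assume that $K$ is large.

\smallskip
\emph{b) Matching zeros with marked points.} We work in a compact neighbourhood of this part. There $\Phi_{a/c}\gg(|a|+c)^{2-p}$. So there is a fixed finite set $X\subset\Q$ with $\sum_{x\notin X}|T_x|\le e^{-K}\max|T_x|$.

For distinct $x,x'\in X$, the function $\log(\Phi_{x'}/\Phi_x)$ depends on $p$ only through an additive constant, and its gradient does not vanish. At a zero of $H$, the two largest terms have comparable moduli. A displacement of size $O(1/K)$ then reverses their order, and so meets $\cT$ by Proposition \ref{tree}. This proves the first assertion.

For distinct $x,x',x''$, the gradients of $\log(\Phi_{x'}/\Phi_x)$ and $\log(\Phi_{x''}/\Phi_x)$ are linearly independent. Indeed $\frac1{z-x}$, $\frac1{z-x'}$, $\frac1{z-x''}$ lie on a circle and so are not collinear. Let $W$ be the set of points of $\gH$ at which three of the $\Phi_x$, $x\in X$, coincide. Each triple gives at most one point, an intersection of two geodesics. Put $d(z)=\min(1,\operatorname{dist}(z,W))$. By the inverse function theorem and compactness, there is $c_1>0$ such that
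\[ H=T_x+T_{x'}+O\bigl(e^{-c_1Kd(z)}|T_x|\bigr), \]
where $T_x$ and $T_{x'}$ are the largest and second largest terms at $z$.

The logarithmic derivative of $T_{x'}/T_x$ has modulus $\asymp K$. Fix a small $\varepsilon>0$, and then a large $L$. By Rouch\'e's theorem, the disc of radius $\varepsilon/K$ around a marked point with $d\ge L/K$ contains exactly one zero of $H$. These discs are disjoint. Conversely, at a zero with $d\ge2L/K$ we have $T_{x'}/T_x=-1+O(e^{-2c_1L})$, so this zero lies in one of the discs.

Within distance $2L/K$ of a point $z_0\in W$ there are $O(1)$ marked points. There are also $O(1)$ zeros. Indeed, along any sequence with $K\to\infty$, the functions $H(z_0+w/K)/\max|T_x(z_0)|$ have a subsequence converging locally uniformly to a sum $\sum_{x\in X}\lambda_xe^{-w/(z_\infty-x)}$, with $z_\infty\in\gH$ and $\max|\lambda_x|=1$. Such a sum is not identically zero.

So, apart from $O(1)$ exceptions, the zeros and the marked points are matched by the discs above.

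\smallskip
\emph{c) The boundary.} It remains to show that only $O(1)$ matched pairs have exactly one member in the truncated domain. By a), only $O(1)$ discs meet the horocycle. Let $\mathfrak g$ be a geodesic carrying a side of $\gamma\D$, and consider the marked points of an arc $\Gamma(x,x')$, with $x,x'\in X$.

The level lines of $|z-x|/|z-x'|$ are geodesics. If $\mathfrak g$ is not one of them, it is transversal to them, uniformly on compact sets. Then only $O(1)$ of the discs meet $\mathfrak g$.

If $\mathfrak g$ is a level line, the reflection in $\mathfrak g$ exchanges $x=a/c$ and $x'=a'/c'$. This reflection is given by an integer matrix of determinant $-1$. Hence $|cz-a|=|c'z-a'|$ on $\mathfrak g$, and $|T_x/T_{x'}|=(c/c')^r$ there. If $c\ne c'$, the marked points are at distance $\gg1/K$ from $\mathfrak g$, and the discs avoid $\mathfrak g$ for small $\varepsilon$. If $c=c'$, then $x$ and $x'$ are consecutive integers and $\mathfrak g$ is the vertical line containing $\Gamma(x,x')$. By symmetry, the unique zero in each disc lies on $\mathfrak g$, as does the centre. In neither case does $\mathfrak g$ separate a matched pair. \qed

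\begin{example}
Let $(c,d)$ be the bottom row of $\gamma$, with $0<|d|<|c|$. By symmetry we may assume that $\lambda=-d/c$ lies in $]0,1[$. Let $r/k$ be small enough in terms of $\gamma$. By \eqref{cusp}, only the pairs $(m,n)=(1,0)$ and $(1,\pm1)$ can give $|T_x/T_{x_0}|\ge1$ on $\D$, since all others have $|mz'+n|\ge\sqrt3$. Among these three, only $(1,1)$ has $|m\lambda+n|\ge1$.

So $\gamma^{-1}\cT\cap\D$ is the part in $\D$ of the circle $|z'+1|=\varrho$, where $\varrho=(1+\lambda)^{r/K}$. The marked points on it have angular spacing $2\pi/K$. The number of zeros of $\E_k^{(r)}$ in $\gamma\D$ is therefore
\[ \frac K{2\pi}\Bigl(\arccos\frac1{2\varrho}-\arccos\frac\varrho2\Bigr)+O(1)
=\frac{r\log(1+|d/c|)}{\pi\sqrt3}+O\Bigl(1+\frac{r^2}k\Bigr). \]
\end{example}

\end{document}
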